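\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\sm}{\mathbf 1_{\rm small}}
\title{Radiation damping of large oscillations of a spherical gas bubble in a compressible liquid, with or without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a spherical gas bubble in an unbounded compressible liquid, for data far from equilibrium. For the Navier--Stokes free boundary problem we prove that the deviation of the radius from equilibrium is square integrable in time and that the local energy is integrable in time, with bounds independent of the viscosity. Letting the viscosity vanish, we obtain global entropy solutions of the Euler free boundary problem, which may contain shocks and vacuum, and we prove that the bubble returns to its equilibrium radius. Every adiabatic exponent $\gamma>1$ is allowed. The energy is only required to lie below the level at which the inviscid interface condition can become unsolvable. This level is infinite if there is no surface tension, or if the Tait constant of the liquid exceeds the Laplace pressure. The main tool is a Morawetz estimate for large solutions, based on a positive interaction functional between the energy and a second entropy.
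\end{abstract}

\section{Introduction}
A gas bubble that is set in motion in a liquid pulsates for a while and then comes to rest. This is observed for ultrasound contrast agents, for cavitation bubbles and for the gas globe of an underwater explosion. In the incompressible inviscid model that goes back to Rayleigh \cite{Ray}, the pulsation never stops. Keller and Kolodner \cite{KK} attributed the damping of explosion bubbles to the sound they emit, and derived an approximate equation for the radius by treating the liquid as a linear acoustic medium; see also \cite{KM}. In that application the amplitude is large, shocks are present and viscosity is negligible. Our aim is to prove the damping in this regime from the full equations of motion.

The known results cover other regimes. Shapiro and Weinstein \cite{SW} proved radiative decay for the linearized inviscid problem without symmetry; a related linear model is analyzed in \cite{LS}. Thermal damping near equilibrium in an incompressible liquid is treated in \cite{LaiW,HLY}. For a compressible viscous liquid with spherical symmetry, Zhao and Zou \cite{ZZ} proved global existence for large data and algebraic decay for small data. Their decay comes from viscous dissipation, and their constants depend on the viscosity. For an inviscid liquid, Zou \cite{Zou} showed that $H^2$ data of small size $\epsilon$ give a solution up to time $e^{c/\epsilon}$, with radiative decay on that interval. Smooth solutions cannot be expected to last forever \cite{Sid}. Large spherically symmetric weak solutions of the Euler equations have been constructed without a bubble in \cite{LW,CP2,CW}, where the space-time estimates are local in time.

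Let $R(t)$ be the radius of the bubble, and let $\rho$ and $u$ be the density and the radial velocity of the liquid in $r>R(t)$. The equations are
\begin{equation}\label{NS}
\begin{cases}
\rho_t+r^{-2}(r^2\rho u)_r=0,& r>R(t),\\
\rho(u_t+uu_r)+p_r=\mu\,(u_r+2u/r)_r,& r>R(t),\\
\dot R=u,\qquad p-\mu u_r=f(R),& r=R(t),
\end{cases}
\end{equation}
with viscosity $\mu\ge0$ and
$$p=\bar p\rho^\gamma,\qquad f(R)=B+(\bar p-B+2\sigma)R^{-3\gamma_0}-2\sigma R^{-1}.$$
Here $\gamma,\gamma_0>1$, the surface tension is $\sigma\ge0$, and the pressure of the liquid is given by Tait's law $p-B$, with $0\le B<\bar p$. The model of \cite{ZZ,Zou} is the case $B=0$, with $\bar p=Ca/2$ and $\sigma=1/We$. The equilibrium is $(\rho,u,R)=(1,0,1)$. We choose the unit of time so that $\bar p=\theta^2/\gamma$, where $\theta=(\gamma-1)/2$.

The energy is $\mathcal E=P(R)+\int_R^\infty e\,r^2dr$, where
$$P(R)=\int_1^R(\bar p-f(a))a^2da,\qquad e=\frac12\rho u^2+\frac{\bar p}{\gamma-1}\big(\rho^\gamma-1-\gamma(\rho-1)\big).$$
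The function $\bar p-f$ has the sign of $R-1$ and a simple zero at $1$, and $P\to\infty$ as $R\to0$ or $R\to\infty$. Let $R_*>1$ be the first zero of $f$, and put
$$E_*=P(R_*),\qquad\text{with }E_*=\infty\text{ if $f$ has no zero.}$$
We consider all energies below $E_*$. This is no restriction when $B\ge2\sigma$, which includes the case $\sigma=0$ and, for water, all bubbles above molecular size. When $B=0<\sigma$, the inviscid condition $p=f(R)$ has no solution for $R>R_*$, and $R<R_*$ is already assumed in the local theory of \cite{Zou}.

For $\mu>0$ we call $(\rho_0,u_0,R_0)$ \emph{regular data} if $\rho_0$ and $1/\rho_0$ are bounded, $\rho_0-1\in H^1(r^2dr)$, $u_0\in H^2(r^2dr)$, and the stress condition in \eqref{NS} holds at $r=R_0$. Such data generate a unique global solution (Proposition \ref{exist}). With $\xi_0=|u_0|+\rho_0^\theta$, put
$$\mathcal N_\mu=|\log\rho_0(R_0)|+\int_{R_0}^\infty\Big(\mu^2\rho_0^{-3}(\partial_r\rho_0)^2+\rho_0\xi_0^2\log_+\frac{\mu^{1/8}\xi_0}{2}\Big)r^2dr .$$
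For fixed data the integral tends to zero with $\mu$.

\begin{thm}[Damping independent of the viscosity]\label{T1}
Let $\alpha>0$, $E_0<E_*$ and $K<\infty$. There is a constant $C$ such that, for every $\mu\in(0,1]$ and all regular data with $\mathcal E(0)\le E_0$ and $\mathcal N_\mu\le K$, the solution of \eqref{NS} satisfies
\begin{equation}\label{ILED}
\int_0^\infty\Big((R(t)-1)^2+\int_{R(t)}^\infty\frac{e(r,t)}{r^{1+\alpha}}\,r^2dr\Big)dt\le C .
\end{equation}
\end{thm}

Thus the total time during which $|R-1|>\epsilon$ is at most $C\epsilon^{-2}$, however small the viscosity is. The range $\alpha>0$ is the same as for the linear wave equation.

For $\mu=0$ we need weak solutions. We extend $\rho$ and $m=\rho u$ by zero to $r<R(t)$, and we write
$$x(r,t)=\int_0^r\rho(a,t)a^2da,\qquad \pi=p-\bar p .$$

\begin{defi}\label{def}
A triple $(\rho,m,R)$ is a global entropy solution of \eqref{NS} with $\mu=0$ and data $(\rho_0,m_0,R_0)$ if the following conditions hold.

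(i) $R$ and $1/R$ are bounded, $\rho\ge0$, and $x(r,t)>0$ exactly when $r>R(t)$. Moreover $\mathcal E(t)\le\mathcal E(0)$ for a.e.\ $t$, and $m\pi$ is locally integrable.

(ii) For all $\varphi\in C_c^1((0,\infty)\times[0,\infty))$,
\begin{gather*}
\iint(\rho\varphi_t+m\varphi_r)r^2drdt+\int\rho_0\varphi(r,0)r^2dr=0,\\
\iint\Big(m\varphi_t+\rho u^2\varphi_r+p\Big(\varphi_r+\frac{2\varphi}r\Big)\Big)r^2drdt+\int_0^\infty f(R)R^2\varphi(R,t)dt+\int m_0\varphi(r,0)r^2dr=0 .
\end{gather*}

(iii) For all nonnegative $\phi=\phi(x,t)\in C_c^1([0,\infty)^2)$, evaluated at $x=x(r,t)$ in the integrals over $r$,
$$\int_0^\infty\!\Big(P(R)\phi_t(0,t)+\int_R^\infty\!(e\phi_t+r^2m\pi\phi_x)r^2dr\Big)dt+P(R_0)\phi(0,0)+\int_{R_0}^\infty\! e_0\,\phi|_{t=0}\,r^2dr\ge0 .$$
\end{defi}

Conditions (i) and (ii) contain both interface conditions. Condition (iii) is the local energy inequality for material volumes.

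\begin{thm}[Global existence and radiation damping without viscosity]\label{T2}
Let $R_0>0$, and let $\rho_0\ge0$ and $m_0$ be measurable with $\mathcal E(0)<E_*$. Then there is a global entropy solution with these data. It is the limit in $L^1_{loc}$ of solutions of \eqref{NS} with $\mu\to0$, and it satisfies \eqref{ILED} with $C=C(\alpha,\mathcal E(0))$. As $t\to\infty$ outside a null set,
\begin{equation}\label{lim}
R(t)\to1,\qquad\int_{R(t)}^{r_1}e(r,t)\,r^2dr\to0\quad\text{for every }r_1>1 .
\end{equation}
\end{thm}

The data in Theorem \ref{T2} may be unbounded and may contain vacuum. We do not prove uniqueness of entropy solutions or a pointwise rate in \eqref{lim}. The decay is established for the vanishing viscosity limits described in Section 5.

The proof starts from a Morawetz multiplier \cite{Mor}. For solutions with shocks it has to be built from an entropy $\eta$ with flux $Q$, and we use one with an odd generating function, as Lions, Perthame and Tadmor \cite{LPT} did in one dimension. The resulting identity has a favorable sign for small amplitudes, but its nonlinear errors are not small. To absorb them, we let the weight depend on the energy that lies ahead of the given particle. This is an interaction functional of the kind used by Bony \cite{Bony} and by Golse and Perthame \cite{GP}. It produces the determinant $\D$ of the two entropy pairs, with a gain of three powers of $r$. The central observation is that $\eta$ can be chosen so that $\D$ is positive at every state other than the equilibrium (Lemma \ref{det}).

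The viscous errors require a bound on the density gradient of Kanel' and Bresch--Desjardins type \cite{Kan,BD}, uniform in $\mu$ and in time. Near vacuum, a geometric term in this estimate loses a factor $\log(1/\mu)$. We recover it from a logarithmic improvement of the energy estimate, in the spirit of Mellet and Vasseur \cite{MV}, with a weight that is small at the interface.

Throughout, $c$, $C$ and the constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\gamma,\gamma_0,B,\sigma,\alpha,E_0,K$, but not on $\mu$ or on time. We assume $\alpha\le1/2$, which is no loss.

Section 2 contains the basic estimates and the construction of $\eta$. The Morawetz estimate is proved in Section 3. In Section 4 we bound the density gradient and finish the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5.

\section{Basic estimates and the entropy pair}
In Sections 2--4 the assumptions of Theorem \ref{T1} are in force. We use the mass coordinate $x\in(0,\infty)$, so that $dx=\rho r^2dr$ and $\partial_r=\rho r^2\partial_x$. Time derivatives are taken at fixed $x$, and $|_0$ denotes the value at $x=0$. With $v=1/\rho$ and $\Theta=u_r+2u/r$, the equations become $r_t=u$ and
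\begin{equation}\label{Lag}
v_t=(r^2u)_x=v\Theta,\qquad u_t+r^2p_x=\mu r^2\Theta_x=\mu(r^2u_r)_x-2\mu vu/r^2 .
\end{equation}
We also use the momentum equation in the form
\begin{equation}\label{mom}
(ur^{-2})_t+(\pi-\mu\Theta)_x=-2u^2r^{-3},\qquad(p-\mu\Theta)|_0=f(R)-2\mu\dot R/R .
\end{equation}

\begin{prop}[{\cite[Theorem 1.2]{ZZ}}]\label{exist}
Regular data generate a unique global solution such that, on bounded time intervals, $\rho,v,R,1/R$ are bounded, $\rho-1,u,\Theta$ are bounded in $H^1(r^2dr)$, and $u_t$ is bounded in $L^2(dx)$.
\end{prop}

The statement in \cite{ZZ} has $B=0<\sigma$, but the proof does not use that $\sigma\ne0$. Apart from the confinement of $R$ by the energy and the resulting boundedness of $f(R)$, the constant $B$ only changes a positive coefficient and adds the terms $2BR\dot R\,u_t|_0$ and $B(R_1^2-R_2^2)(u_1-u_2)|_0$ to (2.21) and (3.30) of \cite{ZZ}. These are handled by Young's inequality, since the dissipation controls the squares of the two traces by \eqref{trace} below. The stated regularity justifies all our integrations by parts.

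\subsection{Energy and boundary values}
Put
\begin{gather*}
z=\rho^\theta,\qquad\xi=|u|+z,\qquad\zeta=\big(u^2+(z-1)^2\big)^{1/2},\qquad\varepsilon=\frac{\theta z^2}{2\gamma},\qquad\bar\varepsilon=\frac\theta{2\gamma},\\
W=\varepsilon-\bar\varepsilon+\bar p(v-1),\qquad E=\tfrac12u^2+W=ve,\qquad\Pi=(1-v)\pi .
\end{gather*}
Then $d\varepsilon/dv=-p$ and $dW/dv=-\pi$. Comparing the behavior at $v=0,1,\infty$ gives
\begin{equation}\label{elem}
\zeta^2\lesssim E,\quad|v-1|\lesssim W^{1/2}+W,\quad W+|\pi+\theta^2(v-1)|\lesssim\Pi,\quad0\le v-1-\log v\lesssim W .
\end{equation}
A state $(v,u)$ is called \emph{small} if $\zeta\le1/2$, and \emph{large} otherwise.

An entropy pair consists of functions $\eta,Q$ of $(v,u)$ with $Q_u=-\eta_v$ and $Q_v=\eta_u\,dp/dv$. One example is $(E,u\pi)$. By \eqref{Lag}, every pair satisfies
\begin{equation}\label{ent}
\eta_t+\big(r^2(Q-\mu\eta_uu_r)\big)_x=\frac{2v}r(Q-uQ_u)-\mu v\Big(u_r\partial_r\eta_u+\frac{2u\eta_u}{r^2}\Big).
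\end{equation}
Let $s=(1+3x)^{1/3}$ be the equilibrium position of the particle $x$, and let $y=(r^3-s^3)/3$. Then $y_x=v-1$ and $y_t=r^2u$.

\begin{lem}[Basic energy]\label{basic}
Let $V_0(t)=\mu\int(r^2u_r^2+2u^2)dr$. Then $\mathcal E(t)+\int_0^tV_0=\mathcal E(0)$, $R\approx1$, $f(R)\approx1$, $r\approx s$, and
\begin{equation}\label{y}
y^2\lesssim(R-1)^2+s^3\int_0^xW\lesssim s^3,\qquad|r/s-1|\lesssim s^{-3/2},\qquad\int s^{-6}y^2dx\lesssim1 .
\end{equation}
At the interface,
\begin{equation}\label{bdry}
\rho|_0\approx1,\qquad\mu\int_0^\infty(u^2+u_r^2)|_0\,dt\lesssim1 .
\end{equation}
\end{lem}
\begin{proof}
Integrating \eqref{ent} for $(E,u\pi)$ gives the energy identity. Since $P(R)\le E_0<E_*$, the radius stays in a compact subset of $(0,R_*)$, where $R_*=\infty$ if $f$ has no zero. By \eqref{elem}, $|y|\lesssim|R-1|+\int_0^x(W^{1/2}+W)$. The inequalities of Cauchy--Schwarz and Hardy, together with $r\ge R\ge c$, give \eqref{y} and $r\approx s$.

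Integrating $(r\phi^2)_r$ gives
\begin{equation}\label{trace}
R\,\phi(R)^2\le\int(r^2\phi_r^2+2\phi^2)dr,
\end{equation}
so $\mu\int\dot R^2dt\lesssim1$. Let $\Sigma=\mu u_r|_0=p|_0-f(R)$. The continuity equation gives $\mu\frac d{dt}\log(R^2\rho|_0)=f(R)-p|_0$. The right side is positive when $R^2\rho|_0$ is small and negative when it is large, so $\rho|_0\approx1$. Finally,
$$\dot\Sigma=-\gamma p|_0\,\Sigma/\mu-\big(2\gamma p|_0/R+f'(R)\big)\dot R .$$
Hence $\frac d{dt}\Sigma^2+c\Sigma^2/\mu\le C\mu\dot R^2$, and \eqref{bdry} follows.
\end{proof}

\subsection{An entropy with positive interaction}
For $i=0,1$, let $\langle\cdot\rangle_i$ be the average over $\tau\in(-1,1)$ with respect to the probability measure proportional to $(1-\tau^2)^{\lambda+i}d\tau$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$. Note that $\langle\tau^2\rangle_0=\theta/\gamma$. Written per unit mass, the weak entropy pairs of \cite{LPT} are
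\begin{equation}\label{weak}
\eta^\psi=\langle\psi(u+z\tau)\rangle_0,\qquad Q^\psi=\theta\rho z\langle\tau\psi(u+z\tau)\rangle_0=p\langle\psi'(u+z\tau)\rangle_1 .
\end{equation}
The choice $\psi(a)=a^2/2$ gives $(E^0,pu)$, where $E^0=u^2/2+\varepsilon$.

Let $M\ge3$ be a large constant depending only on $\gamma$. Let $\psi$ be the odd function with $\psi'(0)=0$ and $\psi''(a)=\min(a,M)$ for $a\ge0$. Thus
$$\psi(a)=\frac{a^3}6\quad(|a|\le M),\qquad\psi(a)=\frac{Ma^2}2-\frac{M^2a}2+\frac{M^3}6\quad(a\ge M).$$
With $c_0=\frac12\bar p(\langle\tau^2\rangle_0-\langle\tau^2\rangle_1)>0$, define
$$\eta=\eta^\psi-\bar\varepsilon u,\qquad Q=Q^\psi-\bar\varepsilon p+c_0,\qquad\D=EQ-u\pi\eta .$$
For $\xi\le M$, and in particular for small states,
\begin{equation}\label{poly}
\eta=\frac{u^3}6+u(\varepsilon-\bar\varepsilon),\qquad Q=\frac{pu^2}2+Q_0(v),\qquad Q_0(v)=\int_1^v(\varepsilon-\bar\varepsilon)\frac{dp}{dv}\,dv .
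\end{equation}
Restricting the average to $\tau\,{\rm sgn}\,u\ge1/2$, we find, with $c$ independent of $M$,
\begin{equation}\label{low}
cM\xi\le\langle\psi'(u+z\tau)\rangle_i\le M\xi\qquad\text{for }\xi\ge M/2 .
\end{equation}

\begin{lem}[Size of the entropy pair]\label{size}
For all states, $|\eta|\lesssim|u|\zeta\lesssim E$, $|\eta_u|\lesssim\zeta$, $|\partial_r\eta_u|\lesssim|u_r|+|z_r|$ and $|Q_u|\lesssim p$. For small states $Q\approx\zeta^2$, and for large states $Q\approx1+p\xi$. Moreover, with
$$\Gamma=u\eta-E\eta_u,\qquad\Xi=\zeta\min(\zeta,1)\max(1,\rho^{\gamma/2}),$$
we have $\rho\Gamma^2\lesssim E\,\Xi^2$ and $|\nabla_{u,z}\Xi|^2\lesssim\rho E$.
\end{lem}
\begin{proof}
The first four bounds hold because $|\psi''|\le M$, $\eta(v,0)=0$, and $\eta_u=\langle\psi'\rangle_0-\bar\varepsilon$ vanishes at the equilibrium.

Since $\psi''$ is odd and nondecreasing, and strictly increasing near $0$, $Q_u$ has the sign of $u$. Since $\eta_u(v,0)$ increases strictly with $z$, $Q_v(v,0)$ has the sign of $v-1$. Thus $Q\ge c$ for large states. The two estimates of $Q$ now follow from \eqref{poly} and \eqref{low}.

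Write $\Gamma=\frac u2(2\eta-u\eta_u)-W\eta_u$. With $a=u+z\tau$,
$$2\eta-u\eta_u=\langle2\psi(a)-a\psi'(a)+z\tau\psi'(a)\rangle_0-\bar\varepsilon u .$$
This is $O((1+z)\xi)$, because $|2\psi-a\psi'|+|\psi'|\lesssim|a|$. It is also $O(\zeta^2)$. Hence it is $O((1+z)\zeta\min(\zeta,1))$. Together with $\rho z^2=\rho^\gamma$ and $\rho W\approx\min(|z-1|,1)^2\max(1,\rho^\gamma)$, this gives the bound on $\Gamma$. Finally, $|\nabla\Xi|\lesssim\min(\zeta,1)$ for $\rho\le1$, and $|\nabla\Xi|\lesssim\rho^{1/2}\zeta$ for $\rho\ge1$. In both cases the bound is $O((\rho E)^{1/2})$.
\end{proof}

\begin{lem}[Positivity of the determinant]\label{det}
If $M$ is large enough, then
$$\D\gtrsim\zeta^6\ \text{ for small states},\qquad\D\gtrsim(1+v)(1+p\xi)+p\xi^2+|u|^3\ \text{ for large states}.$$
\end{lem}
\begin{proof}
\textbf{Step 1.} The region $\xi\le M$. In this step $p$ is a function of $v$, and primes denote $d/dv$. Put $U=u^2/2$, $\kappa=(p+2\bar p)/3$ and
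$$J=-\int_1^vp\pi\,dv,\qquad Y=Q_0-2J+pW,\qquad Z=(\kappa+p)W-2J .$$
Differentiation shows that $\pi(\varepsilon-\bar\varepsilon)=Q_0+J$. By \eqref{poly}, $\D=\kappa U^2-(2Q_0-Y)U+WQ_0$, that is,
$$4\kappa\D=(2\kappa U-2Q_0+Y)^2+4Q_0Z-Y^2 .$$
We have $Y'=Q_0'+p\pi+p'W$ and $Z'=\frac43p'W+\frac23\pi^2$. With $\mathcal T\phi=-(\phi'/p')'$ it follows that
$$\mathcal TQ_0=p,\qquad\mathcal TY=p\pi\frac{p''}{p'^2},\qquad\mathcal TZ=\frac23\pi^2\frac{p''}{p'^2}.$$
Since $pp''/p'^2=(\gamma+1)/\gamma<2$, we get $(\mathcal TY)^2\le3\,\mathcal TQ_0\,\mathcal TZ$. Each $\phi\in\{Q_0,Y,Z\}$ satisfies $\phi(1)=\phi'(1)=0$, and therefore
$$\phi(v)=\int_1^v(p(a)-p(v))\,\mathcal T\phi(a)\,da .$$
This is an integral against a positive measure, both for $v>1$ and for $v<1$. Cauchy--Schwarz gives $Y^2\le3Q_0Z$, so
\begin{equation}\label{sos}
4\kappa\D\ge(2\kappa U-2Q_0+Y)^2+Q_0Z .
\end{equation}
The integral formula also shows that $Q_0Z>0$ for $v\ne1$, and that near $v=1$ we have $Q_0Z\approx(v-1)^6$ and $2Q_0-Y=O((v-1)^2)$. Thus $\D>0$ away from the equilibrium. For small states, the square in \eqref{sos} is $\gtrsim u^4$ if $|u|\ge C|v-1|$, and otherwise $Q_0Z\gtrsim\zeta^6$. As $v\to\infty$, we have $Q_0\to c_0$ and $Z\approx v$. This proves the lemma for $\xi\le M$.

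\textbf{Step 2.} The region $\xi\ge M$. In this step $c$ and $C$ do not depend on $M$. Let $\phi(a)=\psi(a)/a^2$. The formula for $\psi$ gives $\phi'\ge M^2/(6\xi^2)$ on $[-\xi,\xi]$. Put $a=u+z\tau$ and $a'=u+z\tau'$, and average in both $\tau$ and $\tau'$. By \eqref{weak} and symmetrization,
$$E^0Q^\psi-pu\eta^\psi=\frac{\theta\rho z}4\big\langle\!\big\langle a^2a'^2(\tau-\tau')(\phi(a)-\phi(a'))\big\rangle\!\big\rangle_0\ge cM^2p\xi^2 .$$
Here we used $\langle\!\langle a^2a'^2(\tau-\tau')^2\rangle\!\rangle_0\ge c\xi^4$, which holds by homogeneity. Since $E=E^0+\bar pv-\bar\varepsilon-\bar p$ and $0\le Q^\psi\le p\xi^2$, expanding $\D$ gives
$$\D\ge(cM^2-C)p\xi^2+\bar pvQ+\bar pu\eta+c_0(E^0-\bar\varepsilon-\bar p).$$
Integrating $\eta^\psi_u\ge0$ from $0$ to $u$, and using \eqref{low} on the second half of the interval, gives $u\eta\ge(cM\xi-\bar\varepsilon)u^2$. The claim follows for $M$ large.
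\end{proof}

We fix such an $M$. Lemmas \ref{size} and \ref{det} imply
\begin{equation}\label{dom}
(1+\rho)\zeta^2+\Pi+|u\pi|+v(Q+|uQ_u|)\lesssim Q+\D,\qquad Q\lesssim\D\ \text{ for large states}.
\end{equation}

\section{The Morawetz estimate}
From now on, a prime on a weight denotes $d/dx$. Let
$$g(x)=\min\{1,(x+\sqrt\mu)^{1/3}\}.$$
Then $g\ge\mu^{1/6}$, $g'$ is supported in $[0,1]$, and $g'\le g^{-2}\lesssim g+g'$. For $|u|\ge1$ we have $u^2\le g|u|^3+g^{-2}$, and for $|u|\le1$ we have $u^2\lesssim Q$. Hence
\begin{equation}\label{kin}
Q+u^2\lesssim(g+g')Q+g\D .
\end{equation}
Since $g$ is nondecreasing, integrating $(g^2r\phi^2)_r$ gives the Hardy inequality
\begin{equation}\label{Hardy}
(g\phi)^2|_0+\int g^2\phi^2dr\lesssim\int g^2r^2\phi_r^2dr,\qquad\phi\in H^1(r^2dr).
\end{equation}

Fix $T<\infty$ and define
\begin{gather*}
\X(t)=(R-1)^2+(gQ)|_0+\int\Big(g'Q+s^{-1-\alpha}(Q+u^2+\Pi)+gs^{2-\alpha}\D\Big)dx,\\
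V_1(t)=\mu\int g^2r^2z_r^2dr,\qquad X=\int_0^T\X dt,\qquad S=\int_0^TV_1dt,\qquad\mathfrak R=1+X^{1/2}+S^{1/2}.
\end{gather*}
These quantities are finite by Proposition \ref{exist}, because $r\zeta$ is bounded on $[0,T]$ and $\D=O(\zeta^4)$ on compact sets of states.

\begin{prop}[Morawetz estimate]\label{Mor}
$X\lesssim1+S^{1/2}$.
\end{prop}

The proof uses two identities. Let $H(x,t)=-\int_x^\infty E\,dx$, so that $-E_0\le H\le0$.

\begin{lem}[Interaction identity]\label{I1}
Let $w,h$ be Lipschitz functions of $x$ with $|w|+|h|\lesssim g$ and $|w'|+|h'|\lesssim g'+gs^{-3-\alpha}$. Put $\omega=w+hH$ and
$$\mathcal A=(w'+h'H)r^2Q+\frac{2\omega v}r(Q-uQ_u)+hr^2\D .$$
Then $\int_0^T\big(R^2(\omega Q)|_0+\int\mathcal A\,dx\big)dt=O(\mathfrak R)$.
\end{lem}
\begin{proof}
We have $H_x=E$, and $H_t=-r^2u(\pi-\mu u_r)+O(V_0)$ by \eqref{ent}. Since $\int|\eta|dx\lesssim1$, \eqref{ent} gives
$$\frac d{dt}\int\omega\eta\,dx=R^2(\omega Q)|_0+\int\mathcal A\,dx+O(V_0)+I_1+I_2+I_3,$$
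where
\begin{gather*}
I_1=-\mu R^2(\omega\eta_uu_r)|_0-\mu\int\omega(r^2u_r\partial_r\eta_u+2u\eta_u)dr,\\
I_2=-\mu\int(w'+h'H)r^2\eta_uu_r\,dx,\qquad I_3=\mu\int hr^2u_r\Gamma\,dx .
\end{gather*}
By \eqref{Hardy} for $\eta_u$, we have $|I_1|\lesssim(V_0+\mu u_r^2|_0)^{1/2}(V_0+V_1)^{1/2}$. Next, $\mu g'^2\le\mu g^{-4}\le g$, so \eqref{dom} gives
$$|I_2|\lesssim V_0^{1/2}\Big(\int gs^{-2}\rho\zeta^2dx\Big)^{1/2}\lesssim V_0^{1/2}\X^{1/2}.$$
Since $gr^2$ increases with $r$, Lemma \ref{size} gives
$$\|gr^2\Xi\|_{L^\infty}\le\int gr^2|\Xi_r|dr\lesssim\Big(\int e\,r^2dr\Big)^{1/2}\Big(\int g^2r^2(u_r^2+z_r^2)dr\Big)^{1/2}.$$
Therefore $|I_3|\lesssim V_0^{1/2}\big(\mu\int g^2r^4\Xi^2E\,dx\big)^{1/2}\lesssim V_0^{1/2}(V_0+V_1)^{1/2}$. Now integrate in time and use Lemma \ref{basic}.
\end{proof}

\begin{lem}[Virial identity]\label{I2}
Let $b$ be a Lipschitz function of $x$ with $|b|+s^3|b'|\lesssim s^{-1}$. Then
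$$\int_0^T\Big((by)|_0(f(R)-\bar p)+\int\Big[b\Big(\frac13+\frac{2s^3}{3r^3}\Big)u^2-b\Pi+b'y\pi\Big]dx\Big)dt=O(\mathfrak R).$$
\end{lem}
\begin{proof}
By \eqref{mom} and $\Theta=v_t/v$, the expression under the time integral equals
$$\frac d{dt}\int b\big(yur^{-2}+\mu(v-1-\log v)\big)dx+2\mu(by)|_0\frac{\dot R}R+\mu\int b'y\,\Theta\,dx .$$
The first integral is bounded, by \eqref{elem} and \eqref{y}. The second term is $O(V_0^{1/2}\X^{1/2})$. The third is at most $CV_0^{1/2}(\int s^{-8}y^2\rho\,dx)^{1/2}$. Here $\rho\lesssim1+\Pi$, and \eqref{y} gives both $y^2\lesssim s^{4+\alpha}\X$ and $y^2\lesssim s^3$. Hence $\int s^{-8}y^2\rho\,dx\lesssim\X\int s^{\alpha-4}dx+\int s^{-5}\Pi\,dx\lesssim\X$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Mor}.}
We will choose, in this order, a small $\delta>0$ with $\delta E_0\le1/2$ and large constants $L_1\ge2$, $N$ and $L\ge2L_1$. Let $x_1$ and $x_L$ correspond to $s=L_1$ and $s=L$. Define the continuous weights
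$$\begin{array}{llll}
s\le L_1:&w=L_1^3\,g\,e^{N(x-x_1)},&k=w,&b=s^3/L,\\[2pt]
L_1\le s\le L:&w=s^3,&k=w,&b=s^3/L,\\[2pt]
s\ge L:&w=L^3\big(1+\frac1{2\alpha}(1-(L/s)^\alpha)\big),&k=L^3(L/s)^\alpha,&b=w/s,
\end{array}$$
and $h=\delta k$. Below, only the constant in front of $\mathfrak R$ depends on $L$.

Add the identity of Lemma \ref{I1} to $\bar p$ times that of Lemma \ref{I2}. The result is
\begin{equation}\label{sum}
\int_0^T\Big(R^2(\omega Q)|_0+\bar p(by)|_0(f-\bar p)+\int\mathcal B\,dx-\bar p\theta^2\int b'yy_x\,dx\Big)dt\le C\mathfrak R,
\end{equation}
where
$$\mathcal B=\mathcal A+\bar pb\Big(\frac13+\frac{2s^3}{3r^3}\Big)u^2-\bar pb\Pi+\bar pb'y\big(\pi+\theta^2(v-1)\big).$$

\textbf{Step 1.} The region $s\ge L_1$. Here
$$w_s\approx k/s,\qquad|k_s|\lesssim k/s,\qquad b+s^3|b'|\lesssim w/s,\qquad k\le w\lesssim s^{1/2}k,$$
with constants independent of $\delta,L_1,N,L$. Put $q=\theta(v-1)$. For small states, \eqref{poly} gives, up to $O(\zeta^3)$,
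$$Q=\tfrac12\bar p(u^2+q^2),\qquad v(Q-uQ_u)=\tfrac12\bar p(q^2-u^2),\qquad\Pi=q^2 .$$
If we set $r=s$, $y=0$ and $h=0$, the quadratic part of $\mathcal B$ is therefore
$$\mathcal B_2=\bar p\Big(\frac{w_s}2-\frac ws+b\Big)u^2+\bar p\Big(\frac{w_s}2+\frac ws-b\Big)q^2=
\begin{cases}\bar ps^2\big[(\frac12+\frac sL)u^2+(\frac52-\frac sL)q^2\big],&s<L,\\[2pt] \bar p\frac k{4s}(u^2+q^2),&s>L.\end{cases}$$
By \eqref{y} and \eqref{dom}, the terms of $\mathcal B$ that do not contain $h$ differ from $\mathcal B_2\sm$ by at most
$$C\frac ks\,s^{1/2}\big[(s^{-3/2}\zeta^2+\zeta^3)\sm+\D\big]\le C\frac ks\,s^{-1/4}(Q+s^3\D).$$
In the last step we used $s^{1/2}\zeta^3\le s^{-1/4}\zeta^2+s^{11/4}\zeta^6$ and Lemma \ref{det}. The terms that contain $h$ are at least $\delta\frac ks(cs^3\D-C(Q+\D))$. Also $\mathcal B_2\sm\ge\frac ks(cQ-C\D)$. Choosing first $\delta$ small and then $L_1$ large, we obtain
\begin{equation}\label{far}
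\mathcal B\ge0.94\,\mathcal B_2\sm+c\frac ks(Q+s^3\D)\qquad(s\ge L_1).
\end{equation}

\textbf{Step 2.} The region $s\le L_1$. Here $w/2\le\omega\le w$ and $w'+h'H\ge\frac12(N+g'/g)w$. For $v\le2$ we have $v|uQ_u|\lesssim Q$. For $v\ge2$ we have $v|uQ_u|\lesssim|u|$, $Q\gtrsim1$ and $\D\gtrsim|u|^3$. Thus $v|uQ_u|\le\beta\D+C_\beta Q$ for every $\beta>0$. Taking $\beta$ small and then $N$ large gives $\mathcal A\ge c((g+g')Q+g\D)$. By \eqref{elem},
\begin{equation}\label{near}
\mathcal B\ge c\big((g+g')Q+g\D\big)-CL^{-1}\Pi\qquad(s\le L_1).
\end{equation}
The two boundary terms in \eqref{sum} are together at least $c(gQ)|_0-CL^{-1}(R-1)^2$.

\textbf{Step 3.} The term $b'yy_x$. For $s<L$ we have $b'=3/L$. For $s>L$ we have $b'=(k/2-w)s^{-4}$, whose derivative in $s$ is $(4w-\frac{5+\alpha}2k)s^{-5}>0$. At $s=L$, $b'$ jumps by $-7/(2L)$. Integration by parts gives
$$-\int b'yy_x\,dx\ge-\frac7{4L}\,y(x_L)^2 .$$
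Write $\theta y(x_L)=\int_{x_1}^{x_L}q\sm\,dx+y_*$. For large states $|v-1|\lesssim\min(E,\D)$, so $y_*^2\lesssim y(x_1)^2+\int_{x_1}^{x_L}\D\,dx$. Since $dx=s^2ds$, Cauchy--Schwarz gives
$$\bar p\Big(\int_{x_1}^{x_L}q\sm\,dx\Big)^2\le\int_0^L\frac{ds}{5/2-s/L}\int_{x_1}^{x_L}\mathcal B_2\sm\,dx=L\log\frac53\int_{x_1}^{x_L}\mathcal B_2\sm\,dx .$$
Now $(a+y_*)^2\le\frac{21}{20}a^2+21y_*^2$ and $\frac74\cdot\frac{21}{20}\log\frac53<0.94$. Therefore
\begin{equation}\label{kink}
-\bar p\theta^2\int b'yy_x\,dx\ge-0.94\int_{x_1}^{x_L}\mathcal B_2\sm\,dx-\frac CL\Big(y(x_1)^2+\int_{x_1}^{x_L}\D\,dx\Big).
\end{equation}

\textbf{Step 4.} The restoring force of the bubble. Put
$$\mathcal P=(R-1)^2+\int_0^{x_1+1}\Pi\,dx,\qquad\mathcal Y=\int_0^{x_1+1}\big((g+g')Q+g\D\big)dx .$$
On $[0,x_1+1]$ we have $y^2\lesssim\min(\mathcal P,1)$ by \eqref{y}. Apply Lemma \ref{I2} again, now with the weight that equals $1$ on $[0,x_1]$ and decreases linearly to $0$ at $x_1+1$. The boundary term is at most $-c(R-1)^2$. The term with $u^2$ is $O(\mathcal Y)$ by \eqref{kin}. On $[x_1,x_1+1]$ we have $g=1$, $\Pi\lesssim Q+\D$, and $|y\pi|\le\beta\mathcal P+C_\beta\Pi$ for every $\beta>0$. Hence
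\begin{equation}\label{rest}
\int_0^T\mathcal P\,dt\le C\int_0^T\mathcal Y\,dt+C\mathfrak R .
\end{equation}

Inserting \eqref{far}, \eqref{near} and \eqref{kink} into \eqref{sum}, we get
$$\int_0^T\Big((gQ)|_0+\mathcal Y+\int_{x_1}^\infty\frac ks(Q+s^3\D)dx\Big)dt\le C\mathfrak R+\frac CL\int_0^T\Big(\mathcal P+\int_{x_1}^{x_L}\D\,dx\Big)dt .$$
For $L$ large, the last term is absorbed by means of \eqref{rest}. Then \eqref{rest}, \eqref{kin} and \eqref{dom} give $X\lesssim1+X^{1/2}+S^{1/2}$, which proves the proposition.\qed

\section{The density gradient and uniform damping}
Put $\Lambda=2\mu^{-1/8}$ and $\ell=\log\Lambda$. Any power of $\ell$ times a positive power of $\mu$ is bounded. We first show that little energy is dissipated at very high speeds.

\begin{lem}[Logarithmic energy estimate]\label{logl}
$$S_2:=\ell\mu\int_0^T\!\!\int_{|u|>\Lambda^2}g^2r^2u_r^2\,drdt\lesssim1+X+S^{1/2}.$$
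\end{lem}
\begin{proof}
Let $\tilde\psi$ be the even function with $\tilde\psi(0)=0$ and $\tilde\psi''(a)=\min\{\log_+(|a|/\Lambda),\ell\}$. Let $(\tilde\eta,\tilde Q)$ be the corresponding pair \eqref{weak}. It vanishes for small states, and
$$0\le\tilde\eta\le\xi^2\log_+(\xi/\Lambda),\qquad0\le u\tilde\eta_u\le\ell u^2,\qquad|\tilde Q|\le p\xi\min\{\ell,\log_+\xi\}.$$
Write $a=u+z\tau$. Since $|a\tilde\psi'''(a)|\le1$, we have $|\tilde\psi'(a)-a\tilde\psi''(a)|\le|a|$ and
$$|\langle\tau\tilde\psi''(a)\rangle_i|=|\langle\tau(\tilde\psi''(a)-\tilde\psi''(\xi))\rangle_i|\le\langle\log(\xi/|a|)\rangle_i\le C .$$
For the last bound, note that $\xi/|a|\le3$ if $|u|\ge2z$. Otherwise $\xi/|a|\le3/|u/z+\tau|$, and the density of the average is in $L^2$. It follows that
$$|\tilde Q-u\tilde Q_u|=p\,|\langle\tilde\psi'-a\tilde\psi''+z\tau\tilde\psi''\rangle_1|\lesssim p\xi,\qquad u_r\partial_r\tilde\eta_u\ge\frac\ell2\mathbf 1_{|u|>\Lambda^2}u_r^2-C|u_rz_r| .$$

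Multiply \eqref{ent} for this pair by $g^2$ and integrate. The initial term is at most $K$, and the term with $u_rz_r$ contributes $O(S^{1/2})$. The geometric source contributes $O(X)$, because $vp\xi\lesssim\D$ for large states. Since $g(0)\ell\lesssim1$, the boundary terms are $O((gQ+\mu|uu_r|)|_0)$, and they contribute $O(1+X)$.

Two terms with $g'$ remain. Where $g'>0$ we have $\log_+\xi\le\xi/g'+\log_+g'$ and $g\log_+g'\le C$. Hence, for large states,
$$gg'|\tilde Q|\lesssim gp\xi^2+g'p\xi\lesssim g\D+g'Q .$$
Moreover $\mu\ell^2gg'^2\le\mu^{1/2}\ell^2\le C$, so
$$\mu gg'|\tilde\eta_uu_r|\le\mu vu_r^2+\mu\ell^2g^2g'^2\rho u^2\lesssim\mu vu_r^2+g(Q+\D).$$
Both terms are supported in $x\le1$, and they contribute $O(1+X)$.
\end{proof}

\begin{lem}[Density gradient]\label{BDl}
Let $G=\mu(\log\rho)_x$, $j=g^2s^4$ and $A=\sup_{t\le T}\int jG^2dx$. Then
$$A+S\lesssim\big(1+\log(1+A)\big)(1+X+S_2).$$
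\end{lem}
\begin{proof}
\textbf{Step 1.} A lower bound for the density. The energy gives $\int_{v>2}v\,dx\lesssim1$. Integrating the derivative of $(\sqrt v-\sqrt2)_+$, we obtain
$$\sqrt v\lesssim1+\|(\log\rho)_x\|_{L^2(dx)}\lesssim1+\mu^{-7/6}A^{1/2}.$$
Thus $-\log\rho\le C\ell_A$, where $\ell_A=\ell+\log(1+A)$.

\textbf{Step 2.} The identity. From $G_t=-\mu\Theta_x$ and \eqref{mom},
\begin{equation}\label{BDid}
\frac d{dt}\int j\Big(\frac{G^2}2+\frac{uG}{r^2}\Big)dx+\int jp_xG\,dx=-\mu\int\frac{ju}{r^2}\Theta_x\,dx-2\mu\int\frac{ju^2}{r^3}(\log\rho)_x\,dx .
\end{equation}
Here $j|uG|r^{-2}\le jG^2/4+Cu^2$, and the initial value of the first integral is $O(1)$. Since $p_x(\log\rho)_x=vr^{-4}z_r^2$, the second integral is comparable to $V_1$.

Integrate by parts in both terms on the right. By \eqref{bdry}, the boundary terms have bounded time integrals. Since $|j'|\lesssim gg'+g^2s$, the first term leaves
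$$\mu\int|(jur^{-2})_x\Theta|\,dx\lesssim V_0+\mu\int(g'^2+g^2s^{-2})\rho u^2dx\lesssim V_0+\X .$$
The second term leaves at most a constant times
\begin{equation}\label{bad}
\mu\int(gg'+g^2s^{-2})u^2|\log\rho|\,dx+\mu\int g^2(r|uu_r|+u^2)|\log\rho|\,dr .
\end{equation}

\textbf{Step 3.} Control of \eqref{bad}. We have $\mu g'\le\mu^{2/3}$ and $|\log\rho|\lesssim\ell_A(1+\rho)$. By \eqref{dom}, the first term of \eqref{bad} is $O(\mu^{2/3}\ell_A\X)$. Where $\rho\ge1/2$ we have $\log^2\rho\lesssim\rho$, so this part of the second term is $O(V_0+\X)$.

For the part where $\rho<1/2$, put $\hat u=(|u|-\Lambda^2)_+$. Then
$$r|uu_r|+u^2\le\big(r\hat u|\hat u_r|+2\hat u^2\big)+\big(\Lambda^2r|u_r|+2\Lambda^4\big).$$
By \eqref{Hardy} for $\hat u$, the first bracket contributes $O(\ell_AS_2/\ell)$ after integration in time. Since $\Lambda^2=4\mu^{-1/4}$, the second bracket contributes at most
$$C\ell_A\mu^{1/4}\Big(V_0+\int_{\rho<1/2}g\,dr\Big)\lesssim\ell_A\mu^{1/4}(V_0+\X).$$
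Here we used $dr=vr^{-2}dx$ and $v\lesssim\D$ for $v>2$.

Integrating \eqref{BDid} over $[0,t]$ for $t\le T$, and using $\mu^{1/4}\lesssim1/\ell$, we find $A+S\lesssim(\ell_A/\ell)(1+X+S_2)$. This proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
The number $\mathcal S=1+A+S$ is finite by Proposition \ref{exist}. Proposition \ref{Mor} and Lemma \ref{logl} give $X+S_2\lesssim\mathcal S^{1/2}$. Lemma \ref{BDl} then gives $\mathcal S\lesssim(1+\log\mathcal S)\mathcal S^{1/2}$, so $\mathcal S\le C$. Since $T$ was arbitrary,
\begin{equation}\label{all}
\int_0^\infty(\X+V_0+V_1)\,dt\le C .
\end{equation}
This contains \eqref{ILED}, because $e\,r^2dr=E\,dx$, $E\lesssim u^2+\Pi$ and $r\approx s$.\qed

\section{The inviscid bubble}
Let $(\rho_0,m_0,R_0)$ be as in Theorem \ref{T2}. Consider any sequence $\mu_n\to0$ and any regular data with radius $R_0$ such that
\begin{equation}\label{data}
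\sup_n\mathcal N_{\mu_n}<\infty,\qquad(\rho_0^n,m_0^n)\to(\rho_0,m_0)\text{ in }L^1_{loc},\qquad e_0^n\to e_0\text{ in }L^1(r^2dr).
\end{equation}
We show that a subsequence of the corresponding solutions converges to an entropy solution that satisfies \eqref{ILED} and \eqref{lim}.

Such data exist. First replace $(\rho_0,u_0)$ by $(1,0)$ where $r+\rho_0+|u_0|>n$, and by $(1/n,0)$ at the remaining points where $\rho_0<1/n$. This does not increase $e_0$, so dominated convergence applies. Next, on a short interval adjacent to $R_0$, take the constant state with $u=0$ and $p=f(R_0)$, and mollify. The resulting data are regular for every $\mu$. Finally, choose $\mu_n$ so small that the integral in $\mathcal N_{\mu_n}$ is at most $1$. For this choice $K$ depends only on $\mathcal E(0)$.

\subsection{Passage to the limit}
The weight $g$ degenerates at the interface. The next lemma excludes both a concentration of energy there and a vacuum gap between the bubble and the liquid.

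\begin{lem}[The layer next to the interface]\label{layer}
For $0<\beta<1/4$ and $\mu<1/16$, the viscous solutions satisfy
$$\int_0^T\!\!\int_0^\beta(u^2+p\xi+vp+v)\,dxdt\le C(T)(\beta+\sqrt\mu)^{1/9}.$$
\end{lem}
\begin{proof}
We bound the first three terms on the larger interval $(0,2\beta)$. There $g'\gtrsim(\beta+\sqrt\mu)^{-2/3}$, and $p\xi+vp\lesssim1+Q$. So \eqref{all} gives the bound for these two terms. By H\"older's inequality and $|u|^3\lesssim1+\D$,
$$\int_0^T\!\!\int_0^{2\beta}u^2\le\Big(\int_0^T\!\!\int_0^{2\beta}g|u|^3\Big)^{2/3}\Big(T\int_0^{2\beta}g^{-2}\Big)^{1/3}\le C(T)\beta^{1/9}.$$

For the last term, let $\chi$ equal $1$ on $[0,\beta]$ and decrease linearly to $0$ at $2\beta$. Put $F=\int_x^\infty\chi v\,dx$. Then $0\le F\le C$ and $F_t=-\chi r^2u-\int_x^\infty\chi'r^2u\,dx$, so $\int F_t^2dx\lesssim\int_0^{2\beta}u^2dx$. By \eqref{mom},
$$F|_0\Big(f(R)-2\mu\frac{\dot R}R\Big)=\frac d{dt}\int\frac{Fu}{r^2}dx+\int\Big(\frac{2Fu^2}{r^3}-\frac{F_tu}{r^2}+\chi v(p-\mu\Theta)\Big)dx .$$
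Integrate in time. The first term on the right contributes $O(\beta^{1/2})$, and the viscous terms contribute $O((\mu T)^{1/2})$. The others have just been estimated. Since $f(R)\ge c$ and $F|_0\ge\int_0^\beta v\,dx$, the lemma follows.
\end{proof}

We use the compactness theorem of Chen and Perepelitsa. It is proved in \cite[Sections 5--8]{CP} by an argument that is local in $(r,t)$. In its statement and in Step 1 below, $\partial_t$ is taken at fixed $r$.

\begin{prop}[\cite{CP}]\label{CC}
Let $\gamma>1$, and let $(\rho^n,u^n)$ with $\rho^n>0$ be defined on an open subset of the $(r,t)$ plane. Suppose that along this sequence $\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3$ is bounded in $L^1_{loc}$, and that for every $\psi\in C_c^2(\mathbb R)$ the distributions
\begin{equation}\label{diss}
\partial_t(\rho\eta^\psi)+\partial_r(\rho u\eta^\psi+Q^\psi)
\end{equation}
are precompact in $H^{-1}_{loc}$. Then a subsequence of $(\rho^n,\rho^nu^n)$ converges almost everywhere.
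\end{prop}

\begin{lem}[Convergence]\label{conv}
A subsequence of $(\rho^n,m^n,R^n)$ converges almost everywhere and in $L^1_{loc}$ to a global entropy solution.
\end{lem}
\begin{proof}
\textbf{Step 1.} Convergence of the density and momentum. The mass functions $x^n(r,t)$ have $\partial_rx^n=r^2\rho^n$ bounded in $L^\infty_tL^\gamma_{loc}$ and $\partial_tx^n=-r^2m^n$ bounded in $L^\infty_tL^1_{loc}$. They are therefore locally equicontinuous, and a subsequence converges locally uniformly to a function $x$. Define $R(t)=\max\{r:x(r,t)=0\}$. Then $R\approx1$, because $r\approx s$. On $\{r<R(t)\}$, $\rho^n\to0$ in $L^1_{loc}$, and so does $m^n$ by the energy bound.

On a compact subset of the open set $\{x>0,\ t>0\}$ we have $g(x^n)\ge c$ for large $n$. By \eqref{all} and Lemma \ref{det},
$$\rho^{2\gamma}+\rho|u|^3+p\xi+\mu(u^2+u_r^2+z_r^2)$$
is bounded in $L^1$ there. For $\psi\in C_c^2$, \eqref{ent} shows that \eqref{diss} equals
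$$\mu(\eta^\psi_uu_r)_r+O\big(\rho|u|+p|u|+\mu(1+u^2+u_r^2+z_r^2)\big).$$
The first term tends to $0$ in $H^{-1}_{loc}$, and the second is bounded in $L^1_{loc}$. By \eqref{weak}, the entropy and the flux in \eqref{diss} are $O(\rho(1+z))$. So they are bounded in $L^{4\gamma/(\gamma+1)}_{loc}$, and this exponent exceeds $2$. Murat's lemma \cite{Mur} gives precompactness in $H^{-1}_{loc}$, and Proposition \ref{CC} applies. Thus a subsequence of $(\rho^n,m^n)$ converges almost everywhere on the whole quadrant, and in $L^1_{loc}$ by the energy bound.

\textbf{Step 2.} Convergence of the radius. Since $x^n(R^n(t),t)=0$, we have $\limsup R^n(t)\le R(t)$. Given $\beta$ and $T$, we have $x^n(R(t),t)<\beta$ on $[0,T]$ for large $n$. Hence $R^3-(R^n)^3\le3\int_0^\beta v^ndx$. Lemma \ref{layer} gives $R^n\to R$ in $L^1(0,T)$, and almost everywhere along a subsequence.

\textbf{Step 3.} The nonlinear terms. Let $\Phi$ be one of $u^2$, $vp$ and $u\pi$. By Lemma \ref{det}, $|\Phi|/\D\to0$ as $\xi\to\infty$. Use \eqref{all} where $x^n\ge\beta$, and Lemma \ref{layer} where $x^n\le\beta$. This gives
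$$\lim_{N\to\infty}\limsup_{n\to\infty}\int_0^T\!\!\int_{\xi^n\ge N}\rho^n|\Phi^n|\,r^2drdt=0 .$$
After a continuous cutoff in $\xi$, the product $\rho\Phi$ is a bounded continuous function of $(\rho,m)$. Therefore $\rho u^2$, $p$ and $m\pi$ converge in $L^1_{loc}$. By Step 2, so does $e\,\mathbf 1_{r>R}$.

The viscous solutions satisfy the identities of Definition \ref{def}(ii) up to $O(\mu^{1/2})$. By \eqref{ent} for $(E,u\pi)$, they satisfy (iii) up to the term $\mu\iint r^2uu_r\phi_x\,dxdt$. By Cauchy--Schwarz, \eqref{dom} and \eqref{all}, this term is $O((\mu/g(0))^{1/2})=O(\mu^{5/12})$. So (ii) and (iii) hold in the limit. The energy bound in (i) follows from Fatou's lemma.
\end{proof}

\subsection{Return to equilibrium}
\noindent\textbf{Proof of Theorem \ref{T2}.}
Lemma \ref{conv} gives the solution, and \eqref{ILED} follows from Theorem \ref{T1} and Fatou's lemma. It remains to prove \eqref{lim}.

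Given $r_1$, choose $l\ge1$ such that $x^n(r_1,t)\le l$ for all $n$ and $t$. Let $\chi$ equal $1$ on $[0,l]$ and decrease linearly to $0$ at $l+1$. For the viscous solutions put $\mathcal F^n(t)=P(R^n)+\int\chi E^n\,dx$. By \eqref{ent} and \eqref{dom},
$$\mathcal F^n\le C(l)\X,\qquad\Big|\frac{d\mathcal F^n}{dt}\Big|\le V_0+\int_l^{l+1}r^2\big(|u\pi|+\mu|uu_r|\big)dx\le C(l)(V_0+\X).$$
By \eqref{all}, $\mathcal F^n$ is bounded in $W^{1,1}(0,\infty)$. By Helly's theorem, a subsequence converges at every $t$ to a function $\mathcal F$ that is integrable and of bounded variation on $(0,\infty)$. Such a function tends to $0$ at infinity. For almost every $t$, Lemma \ref{conv} and Fatou's lemma give
$$P(R(t))+\int_{\{R(t)<r<r_1\}}e(r,t)\,r^2dr\le\mathcal F(t).$$
Since $P(R)\approx(R-1)^2$, this proves \eqref{lim}.\qed

\end{document}
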